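# A short, self-contained proof of the secrecy capacity region of the MIMO Gaussian broadcast channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Liu, Poor and Shamai proved that, under a matrix power constraint, the secrecy capacity region of the two-receiver MIMO Gaussian broadcast channel is a rectangle. We give a short proof from textbook facts. In a suitable basis, the coordinates of a Gaussian input are conditionally independent given either receiver's output. Assigning each coordinate to the receiver that estimates it better gives the corner of the rectangle, and one maximum-entropy bound in the same basis gives the converse. The proof assumes neither the MIMO wiretap capacity theorem nor any coding theorem, and it needs no dirty-paper calculation.

## 1. Introduction

### The theorem

Consider the real channel

$$Y_k[m]=H_kX[m]+Z_k[m],\qquad k=1,2,\quad m=1,\dots,n,$$

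where $H_k$ is an arbitrary $r_k\times t$ matrix and the noise $Z_k[m]\sim N(0,I)$ is i.i.d. in time. Only the two marginal channels matter, so we take $Z_1$ and $Z_2$ independent.

A randomized encoder maps independent uniform messages $W_k\in\{1,\dots,M_k\}$ to an input satisfying

$$\frac1n\sum_{m=1}^n X[m]X[m]^\top\preceq S, \tag{1}$$

where $S\succeq0$ may be singular. A rate pair $(R_1,R_2)$ is *achievable* if there are codes such that $\liminf\frac1n\log M_k\ge R_k$, receiver $k$ decodes $W_k$ with vanishing error probability, and

$$\tfrac1n I(W_1;Y_2^n)\to0,\qquad \tfrac1n I(W_2;Y_1^n)\to0 .$$

The *secrecy capacity region* is the closure of the set of achievable pairs. Logarithms are natural. Put

$$f(B)=\tfrac12\log\det(I+H_1BH_1^\top)-\tfrac12\log\det(I+H_2BH_2^\top).$$

**Theorem** ([1, Theorem 1]). *The secrecy capacity region is the set of pairs with*

$$0\le R_1\le\max_{0\preceq B\preceq S}f(B),\qquad 0\le R_2\le\max_{0\preceq B\preceq S}\bigl(f(B)-f(S)\bigr).$$

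We prove slightly more. The converse needs (1) only in expectation. Our codes satisfy (1) in every transmission, and their error probabilities and unnormalized leakages $I(W_1;W_2,Y_2^n)$ and $I(W_2;W_1,Y_1^n)$ decay exponentially.

### Previous proofs

The original proof [1] rests on two substantial theorems. The first is the MIMO wiretap capacity theorem of Liu and Shamai [2]; see Khisti and Wornell [3] and Oggier and Hassibi [4] for a total power constraint. The second is the double-binning theorem of Liu, Marić, Spasojević and Yates [5], which [1] evaluates with dirty-paper auxiliaries. The proof also contains a channel-enhancement argument based on Karush–Kuhn–Tucker (KKT) conditions, with separate reductions for singular $S$ and non-invertible $H_k$.

Bustin, Liu, Poor and Shamai [6] expressed the wiretap capacity through generalized eigenvalues. They used an explicit enhanced channel and the vector I–MMSE relation.

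The simplest derivation of the Theorem that I know is due to Khina, Kochman and Khisti [7]. It takes the wiretap capacity theorem as given. It evaluates $\max f$ using the triangular generalized singular value decomposition and a monotonicity lemma proved by matrix calculus. It then reaches the corner by layered dirty-paper coding.

Strong-secrecy versions of double binning, for finite input alphabets, are due to Bjelaković, Mohammadi and Stańczak [8] and, with quantum outputs, to Belzig, Ghosal, Salek and Smith [9]. Both use a covering lemma for pairs of codebooks, a packing lemma and a separate secrecy analysis.

### What is new

The contribution is the proof. The region and its eigenvalue formula are known. There are three simplifications.

1. **The corner (Section 2).** Simultaneous diagonalization is read as a statement of conditional independence. Both rates then follow from one symmetric line, with no precoding matrix, layering or encoding order.
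2. **The converse (Section 3).** The enhanced channel of [6] and [1, Appendix B] is realized as the eavesdropper's output plus a diagonal side observation. A scalar entropy bound then applies directly to any block code, for all $H_1,H_2,S$. This replaces both the wiretap capacity theorem and the separate analysis of $\max f$.
3. **The code (Section 4).** Reliability and secrecy are both proved in a single "planted" experiment, from one lemma. No covering lemma for pairs of codebooks is needed, because the secrecy bounds already force the messages to be nearly uniform and independent.

A reader who accepts double binning for Gaussian inputs, as [1] does, needs only Sections 2 and 3. Section 4 removes that citation too.

We use the spectral theorem, basic properties of entropy (including data processing and the Gaussian maximum-entropy bound), and the inequalities of Fano, Jensen, Pinsker and Chernoff.

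## 2. One basis for both receivers

The matrices $A_k=I+S^{1/2}H_k^\top H_kS^{1/2}$ are positive definite. Let $O$ be an orthogonal matrix diagonalizing $A_2^{-1/2}A_1A_2^{-1/2}$, and let $P=A_2^{-1/2}O$. Then both matrices $D_k=P^\top A_kP$ are diagonal. Write

$$D_1=\operatorname{diag}(a_1,\dots,a_t),\qquad D_2=\operatorname{diag}(b_1,\dots,b_t).$$

This choice makes $b_j=1$, but we use only $a_j,b_j>0$, so the argument is symmetric in the two receivers.

Set $T=S^{1/2}P$, $K=(P^\top P)^{-1}$ and $G_k=H_kT$. Then

$$TKT^\top=S,\qquad K^{-1}+G_k^\top G_k=D_k\quad(k=1,2). \tag{2}$$

Define

$$C_1=\frac12\sum_{j:\,a_j>b_j}\log\frac{a_j}{b_j},\qquad C_2=\frac12\sum_{j:\,b_j>a_j}\log\frac{b_j}{a_j}.$$

The ratios $a_j/b_j$ are the eigenvalues of $A_2^{-1/2}A_1A_2^{-1/2}$, so $C_1$ and $C_2$ depend continuously on $S$. We will show that the capacity region is $[0,C_1]\times[0,C_2]$ and that $C_1,C_2$ are the two maxima in the Theorem.

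**The Gaussian model.** Let $V\sim N(0,K)$ and $X=TV$. Then $X\sim N(0,S)$ and $Y_k=G_kV+Z_k$. By Bayes' rule and (2), the density of $V$ given $Y_k=y$ is proportional to

$$\exp\bigl(-\tfrac12v^\top D_kv+y^\top G_kv\bigr).$$

Since $D_k$ is diagonal, we obtain the key fact:

> **(★)** Given $Y_1$, the coordinates of $V$ are independent Gaussians with variances $1/a_j$. Given $Y_2$, they are independent Gaussians with variances $1/b_j$.

Let $V_1$ consist of the coordinates with $a_j>b_j$, and let $V_2$ consist of the others. An empty vector has entropy zero. By (★),

$$\begin{aligned}
I(V_1;Y_1)-I(V_1;V_2,Y_2)&=h(V_1|V_2,Y_2)-h(V_1|Y_1)=C_1,\\
I(V_2;Y_2)-I(V_2;V_1,Y_1)&=h(V_2|V_1,Y_1)-h(V_2|Y_2)=C_2.
\end{aligned}\tag{3}$$

The left sides are the double-binning rates of [5]. Section 4 proves that they are simultaneously achievable.

## 3. The converse and the two maxima

**Lemma 1.** *Let $(W,X^n)$ be independent of the noise, with $\frac1n\sum_m\mathbb E\,X[m]X[m]^\top\preceq S$. Then*

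$$I(W;Y_1^n)-I(W;Y_2^n)\le nC_1 .$$

*Proof.* We omit the time index in statements that hold at each time. The constraint forces $X$ to lie in the range of $S$ almost surely. Hence $X=TU$ with $U=P^{-1}(S^{1/2})^\dagger X$, where $\dagger$ denotes the pseudoinverse. The time average of $\mathbb E\,UU^\top$ is at most $P^{-1}P^{-\top}=K$, and $Y_k=G_kU+Z_k$.

Using fresh noise $Z_0\sim N(0,I)$, introduce the side observation

$$Y_0=\Delta U+Z_0,\qquad \Delta=\operatorname{diag}\Bigl(\sqrt{\max(a_j-b_j,0)}\Bigr).$$

*The pair $(Y_2,Y_0)$ can simulate $Y_1$.* Its channel matrix is $F=\begin{pmatrix}G_2\\ \Delta\end{pmatrix}$. By (2),

$$F^\top F-G_1^\top G_1=D_2+\Delta^2-D_1\succeq0.$$

So $Fu\mapsto G_1u$ is a well-defined linear contraction on the range of $F$. Extend it by zero on the orthogonal complement to get a matrix $Q$ with $QF=G_1$ and $QQ^\top\preceq I$. Applying $Q$ to $(Y_2,Y_0)$ and adding independent $N(0,I-QQ^\top)$ noise reproduces the channel to receiver 1. Therefore

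$$I(W;Y_1^n)-I(W;Y_2^n)\le I(W;Y_0^n|Y_2^n)\le h(Y_0^n|Y_2^n)-h(Z_0^n). \tag{4}$$

The first inequality is data processing and the chain rule. The second uses $h(Y_0^n|Y_2^n,W)\ge h(Y_0^n|Y_2^n,W,U^n)=h(Z_0^n)$.

*The side observation adds at most $nC_1$.* We use the standard device of subtracting a linear estimate (compare [3]). By (2),

$$\widetilde U:=U-D_2^{-1}G_2^\top Y_2=D_2^{-1}\bigl(K^{-1}U-G_2^\top Z_2\bigr).$$

Since $Z_2$ is centred and independent of $U$, the time average of $\mathbb E\,\widetilde U\widetilde U^\top$ is at most

$$D_2^{-1}\bigl(K^{-1}+G_2^\top G_2\bigr)D_2^{-1}=D_2^{-1}.$$

Now $Y_0$ differs from $\Delta\widetilde U+Z_0$ by a function of $Y_2$. The $j$th coordinate of $\Delta\widetilde U+Z_0$ has average power at most $1+\Delta_{jj}^2/b_j=\max(1,a_j/b_j)$. Subadditivity of entropy and the maximum-entropy bound give

$$h(Y_0^n|Y_2^n)\le\frac n2\sum_{j=1}^t\log\bigl(2\pi e\max(1,a_j/b_j)\bigr)=h(Z_0^n)+nC_1 .$$

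Combine this with (4). ∎

**The converse.** For reliable and secret codes, Fano's inequality and Lemma 1 give

$$(1-o(1))\log M_1\le I(W_1;Y_1^n)+\log2\le nC_1+o(n).$$

Hence $R_1\le C_1$. Exchanging the receivers gives $R_2\le C_2$.

**The two maxima.** Lemma 1 with $n=1$ and $W=X\sim N(0,B)$ gives $f(B)\le C_1$ whenever $0\preceq B\preceq S$.

Now return to the Gaussian model. Given $V_2$, the input $X$ is Gaussian with a constant covariance $B^*$, and $0\preceq B^*\preceq S$. By (★),

$$\begin{aligned}
f(B^*)&=I(V_1;Y_1|V_2)-I(V_1;Y_2|V_2)=h(V_1|V_2,Y_2)-h(V_1|V_2,Y_1)=C_1,\\
f(S)&=I(V;Y_1)-I(V;Y_2)=h(V|Y_2)-h(V|Y_1)=C_1-C_2 .
\end{aligned}$$

Thus $\max_B f(B)=C_1$ and $\max_B\,(f(B)-f(S))=C_2$, as required.

## 4. The code

We draw the transmitted signal first and build the codebooks around it. Reading messages off an i.i.d. source and then reversing the experiment is the strategy of Yassaee, Aref and Gohari [10]. Planted laws occur in the analysis of likelihood encoders [11], and the law used below appears in the reliability analysis of [9].

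Call a sequence *negligible* if it is $O(e^{-cn})$ for some $c>0$. To *plant* a random vector in a list or table, put it in a uniformly random position and fill the other positions with independent samples from its law. All these choices use fresh randomness.

The next lemma combines the classical packing and soft-covering bounds. For Jensen arguments of this kind, see [12, 13, 14].

**Lemma 2.** *Let $(U^n,Y^n)$ be $n$ i.i.d. copies of a jointly Gaussian pair $(U,Y)$ with nonsingular joint covariance. Plant $U^n$ in a list $\mathcal L$ of length $N$, and let $J$ be its position. Suppose that $\frac1n\log N\to R$.*

*(a) If $R<I(U;Y)$, then $H(J|\mathcal L,Y^n)$ is negligible.*

*(b) If $R>I(U;Y)$, then $I(\mathcal L;Y^n)$ is negligible.*

*Proof.* For a list $(u_1,\dots,u_N)$ and an output block $y$, put $\rho_i=p(y|u_i)/p(y)$. The joint density of $(J,\mathcal L,Y^n)$ is $N^{-1}\rho_j\,p(y)\prod_ip(u_i)$. Given $(J,U^n,Y^n)$, each $\rho_i$ with $i\ne J$ has mean 1. Jensen's inequality therefore gives

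$$\begin{aligned}
H(J|\mathcal L,Y^n)&=\mathbb E\log\frac{\sum_i\rho_i}{\rho_J}\le\mathbb E\log\Bigl(1+\frac N{\rho_J}\Bigr),\\
I(\mathcal L;Y^n)&=\mathbb E\log\frac{\sum_i\rho_i}{N}\le\mathbb E\log\Bigl(1+\frac{\rho_J}N\Bigr).
\end{aligned}$$

The variable $\log\rho_J$ is a sum of $n$ i.i.d. terms. Each has mean $I(U;Y)$ and is a quadratic polynomial in a Gaussian vector, so its moment generating function is finite near zero. Hence $\mathbb E\rho_J^{\,s}=e^{n\Lambda(s)}$ with $\Lambda(s)=sI(U;Y)+O(s^2)$.

For $0<s\le1$ we have $s\log(1+x)\le\log(1+x^s)\le x^s$. The two bounds are thus at most $s^{-1}N^se^{n\Lambda(-s)}$ and $s^{-1}N^{-s}e^{n\Lambda(s)}$, respectively. A sufficiently small fixed $s>0$ proves (a) and (b). ∎

Fix $\eta>0$. It suffices to approach $(C_1,C_2)$ under the relaxed constraint with $(1+\eta)S$ on the right of (1). Indeed, we can then apply that result to $S/(1+\eta)$ and let $\eta\to0$, using the continuity of $C_1$ and $C_2$.

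### Step 1: Plant the signal

Write $\ell=3-k$ for the other receiver. If $C_k>0$, fix $0<R_k<C_k$. By (3), there is $R_k'$ such that

$$I(V_k;V_\ell,Y_\ell)<R_k',\qquad R_k+R_k'<I(V_k;Y_k). \tag{5}$$

Draw $(V^n,X^n,Y_1^n,Y_2^n)$ i.i.d. from the Gaussian model. Plant $V_k^n$ in a table $\Gamma_k$ with $M_k=\lceil e^{nR_k}\rceil$ rows and $\lceil e^{nR_k'}\rceil$ columns. *Define* $W_k$ to be the index of the row containing it. If $C_k=0$, instead take $M_k=1$ and no table; then (6) and (7) below are zero. Put $\Gamma=(\Gamma_1,\Gamma_2)$.

The following nonnegative quantities are negligible, for $k=1,2$:

$$H(W_k|Y_k^n,\Gamma), \tag{6}$$

$$\log M_k-H(W_k|W_\ell,Y_\ell^n,\Gamma), \tag{7}$$

$$\Pr\{X^n\text{ violates the relaxed constraint}\}. \tag{8}$$

For (6), apply Lemma 2(a) to the whole table $\Gamma_k$, using (5).

For (7), let $\mathcal L_k$ be the list of entries in row $W_k$. Then (7) equals

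$$\begin{aligned}
I(W_k;\Gamma_k,\Gamma_\ell,W_\ell,Y_\ell^n)
&\le I(W_k;\Gamma_k,V_\ell^n,Y_\ell^n)\\
&\le I(W_k,\Gamma_k;V_\ell^n,Y_\ell^n)\\
&=I(\mathcal L_k;V_\ell^n,Y_\ell^n).
\end{aligned}$$

The first line holds because $(\Gamma_\ell,W_\ell)$ is generated from $V_\ell^n$ and fresh randomness. The second holds because $W_k$ is independent of $\Gamma_k$: the entries of the table are i.i.d. whatever the planted position. The third holds because $W_k$ and the other rows are jointly independent of $(\mathcal L_k,V_\ell^n,Y_\ell^n)$. The last quantity is negligible by (5) and Lemma 2(b).

For (8), write $X=S^{1/2}\xi$ with $\xi=PV\sim N(0,I)$. By Chernoff's bound, every entry of $\frac1n\sum_m\xi[m]\xi[m]^\top-I$ has absolute value at most $\eta/t$, except with negligible probability. On that event the relaxed constraint holds.

### Step 2: Fix the tables

Let $\delta$ be the sum of the five quantities in (6)–(8). Each is an average over $\Gamma$. So there is a value $\gamma$ for which the corresponding quantities, conditioned on $\Gamma=\gamma$, sum to at most $\delta$. Let $\mu$ be the conditional law of $(W_1,W_2,X^n,Y_1^n,Y_2^n)$ given $\Gamma=\gamma$. It has three properties.

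- **The outputs come from the true channel.** This is because the noise is independent of $(\Gamma,W_1,W_2,X^n)$.
- **The messages can be decoded.** Every probability vector $q$ satisfies $1-\max q\le-\log\max q\le H(q)$. So, by (6), the maximum a posteriori decoder of $W_k$ from $Y_k^n$ errs with probability at most $\delta$.
- **The message pair is nearly uniform.** By (7),
$$H_\mu(W_1,W_2)\ge H_\mu(W_1|W_2)+H_\mu(W_2|W_1)\ge\log(M_1M_2)-\delta.$$
By Pinsker's inequality, its law is within total variation distance $\sqrt\delta$ of uniform.

### Step 3: Use uniform messages

Given $(w_1,w_2)$, the encoder draws $X^n$ from $\mu(\,\cdot\,|w_1,w_2)$ and sends it. If the draw violates the relaxed constraint, or if $\mu(w_1,w_2)=0$, it sends zero instead. The receivers use the decoders from Step 2.

Run this code with independent uniform messages. Couple these to the messages under $\mu$ so that they differ with probability at most $\sqrt\delta$. When they agree, use the same draw of $X^n$ and the same noise. The two experiments then coincide on an event $\mathcal E$ of probability $1-\tau$, where $\tau\le\sqrt\delta+\delta$. In particular, each receiver's error probability is at most $\delta+\tau$.

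For secrecy, condition on the indicator of $\mathcal E$, and let $h_2$ denote binary entropy. In either experiment,

$$0\le H(W_k|W_\ell,Y_\ell^n)-(1-\tau)\,H(W_k|W_\ell,Y_\ell^n,\mathcal E)\le h_2(\tau)+\tau\log M_k .$$

The entropy conditioned on the event $\mathcal E$ is the same in both experiments. Hence, by (7), the actual code satisfies

$$I(W_k;W_\ell,Y_\ell^n)=\log M_k-H(W_k|W_\ell,Y_\ell^n)\le\delta+h_2(\tau)+\tau\log M_k .$$

This is negligible, since $\delta$ and $\tau$ are negligible and $\log M_k=O(n)$.

Thus $[0,C_1]\times[0,C_2]$ lies in the secrecy capacity region. Together with Section 3, this proves the Theorem. ∎

**Remark.** Omitting one message shows that the two wiretap capacities are $C_1$ and $C_2$. Since the $a_j/b_j$ are the generalized eigenvalues of $(A_1,A_2)$, the argument also proves Theorems 2 and 3 and Corollary 2 of [1], as well as the matrix-constrained wiretap capacity theorem of [2].
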